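\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{times}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\burn}{burn}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Wtop}{W^{\mathrm{top}}}
\newcommand{\Wbot}{W^{\mathrm{bot}}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\LPbot}{\mathrm{LP}_{\mathrm{bot}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Firefighting on Trees by Branching on Accumulated Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Firefighter problem and Resource Minimization for Fire Containment (RMFC) ask how to fight a fire spreading through a graph when only a few vertices can be protected per time step. For trees, Adjiashvili, Baggio and Zenklusen gave a PTAS for the first problem and a $12$-approximation for the second, using two different enumeration procedures.

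We derive both results from one deterministic algorithm with a short analysis. The algorithm solves the natural LP repeatedly, adds up the solutions, and branches on a vertex only when its accumulated load reaches the square root of the budget of its level. A direct count shows that only logarithmically many vertices ever do so. For RMFC, the same proof gives the optimal factor $2$ and the asymptotic PTAS of Blauth, N\"obel and Zenklusen.
\end{abstract}

\section{Introduction}

In Hartnell's firefighting model~\cite{Hartnell}, a fire breaks out at the root $r$ of a graph $G=(V,E)$, which in this paper is always a tree with $n\geq 2$ vertices. In every time step we may permanently protect $B$ vertices that are not burning, and then the fire passes to all unprotected neighbors of burning vertices. A vertex that never burns is \emph{saved}. In the \emph{Firefighter problem} we have $B=1$ and want to maximize the number, or more generally the weight, of saved vertices. In \emph{Resource Minimization for Fire Containment (RMFC)} we look for the least integer $B$, denoted by $B_{\OPT}$, with which every leaf can be saved.

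The Firefighter problem is NP-hard on trees~\cite{FKMR}. So is deciding whether $B_{\OPT}=1$~\cite{KM}, which rules out factors below $2$ for RMFC unless $\mathrm{P}=\mathrm{NP}$. Rounding the natural LPs gives a factor of $1-1/e$ for the Firefighter problem~\cite{CVY} and of $O(\log^* n)$ for RMFC~\cite{CC}, and these factors match the integrality gaps~\cite{CV,CC}.

Adjiashvili, Baggio and Zenklusen~\cite{ABZ} overcame both gaps, with a separate argument for each problem. Their PTAS for the Firefighter problem compresses and prunes the instance, cuts the tree of heavy vertices into paths, guesses which paths are used, and redistributes LP values along them. We know of no other PTAS for this problem. Their $12$-approximation for RMFC rounds the LP separately on several ranges of levels, treats large and small budgets by different algorithms, and analyzes a recursive LP-guided search with a potential function.

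The guarantee for RMFC was improved to $\lceil(5+\epsilon)B_{\OPT}\rceil$ by Rahgoshay and Salavatipour~\cite{RS}, and to $\lceil(1+\epsilon)B_{\OPT}\rceil$ by Blauth, N\"obel and Zenklusen~\cite{BNZ}. The latter proof distinguishes three ranges of levels, and combines a sparsification of LP solutions, a refined search for partitions of the leaves, and a dynamic program. Our aim is to show that one elementary enumeration suffices for both problems.

\subsection{Our results}

We give new proofs of the two main theorems of~\cite{ABZ}, the first in the stronger form due to~\cite{BNZ}. All our algorithms are deterministic.

\begin{theorem}\label{thm:rmfc}
For every fixed $\epsilon\in(0,1]$, one can find in polynomial time a solution to RMFC on trees with budget at most $\lceil(1+\epsilon)B_{\OPT}\rceil$. In particular, RMFC on trees has a $2$-approximation.
\end{theorem}

\begin{theorem}\label{thm:ff}
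For every fixed $\epsilon\in(0,1]$, the weighted Firefighter problem on trees has a polynomial-time $(1-\epsilon)$-approximation.
\end{theorem}

Both follow from a bicriteria result, Theorem~\ref{thm:bi}, which approximately minimizes the burned weight while slightly exceeding the budget.

As in earlier work, the LP is easy to round on levels with a large budget, and the difficulty lies in the levels near the root. On these we branch according to the \emph{sum of all LP solutions computed so far}. When the sum at a vertex reaches a threshold, we guess whether a fixed good solution contains the vertex, and if it does not, we forbid the vertex from then on. Few vertices reach the threshold, because the total load is bounded. In the average of the LP solutions, each vertex near the root is then either known to be in the good solution or has negligible value. These two observations make up Lemma~\ref{lem:enum}, which replaces both enumeration procedures of~\cite{ABZ}.

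The proof rounds a single LP. It needs no heavy tree, potential function, sparsification or dynamic program, and no case distinction on the budget. The price is running time: our Firefighter PTAS solves $n^{O(1/\epsilon^{10})}$ linear programs, compared with $n^{O(1/\epsilon^{3})}$ in~\cite{ABZ}.

\subsection{Further related results}

Our contribution is the branching rule, together with its use for both problems. The steps around it adapt known ideas, and we prove them all. Compression to logarithmically many levels, LP-guided enumeration, and the rounding of vertex solutions on levels of large budget originate in~\cite{ABZ}. Versions losing only a factor $1+\epsilon$ appear in~\cite{RS,BNZ}. From~\cite{BNZ} we take the place where the levels are split, and the idea of changing the LP only by forbidding vertices. As we recall, the refined search in that paper also combines LP solutions from several rounds, and we claim no novelty for averaging as such. We analyze the rounding by the argument behind the Shapley--Folkman lemma (see~\cite{Starr}). The construction in Lemma~\ref{lem:prune} is the pruning of~\cite{ABZ}, which extends the greedy algorithm of Hartnell and Li~\cite{HL}. Only its shorter analysis is ours.

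RMFC is closely tied to Non-Uniform $k$-Center~\cite{CGK}. For that problem, Blauth and Pr\"u{\ss}ner~\cite{BP} recently simplified the enumeration by guiding it with dual solutions. Their deterministic algorithm rounds two ranges of levels separately and thereby loses a factor of $2$ in the budget; they avoid this loss by randomization. Our rule avoids the second range without duality or randomization. The survey~\cite{FM} covers other aspects of firefighting.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} presents the algorithms, analyzes the enumeration, and derives the theorems. The three supporting lemmas, on compression, rounding and pruning, are proved in Sections~\ref{sec:compression}, \ref{sec:rounding} and~\ref{sec:pruning}. Appendix~\ref{apx:budgets} treats budgets that vary over time.

\section{Notation and preliminaries}\label{sec:prelim}

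We write $[k]=\{1,\dots,k\}$ and $x(U)=\sum_{u\in U}x(u)$, and $\chi^U$ is the characteristic vector of $U$. Logarithms are binary. The \emph{level} $V_\ell$ consists of the vertices of depth $\ell$, and $V_{\leq \ell}=V_1\cup\dots\cup V_\ell$. Let $P_u$ be the vertex set of the $r$-$u$ path without $r$, and let $T_u$ consist of $u$ and its descendants. We are given weights $w\colon V\to\mathbb{Z}_{\geq0}$ with $w(r)=0$. For $S\subseteq V\setminus\{r\}$ we put
\[
T(S)=\bigcup_{v\in S}T_v,\qquad \val(S)=w(T(S)),\qquad \burn(S)=w(V)-\val(S).
\]
For a real number $B>0$, we call $S$ \emph{$B$-feasible} if
\[
|S\cap V_{\leq\ell}|\leq B\ell\qquad\forall \ell\in[n-1].
\]
For integral $B$, the sets of vertices saved by strategies with budget $B$ are exactly the sets $T(S)$ with $S$ being $B$-feasible. Indeed, if we protect a $B$-feasible set in order of depth, each vertex of depth $\ell$ is protected by step $\ell$, before the fire can reach it. Conversely, a protected vertex of depth $\ell$ with no protected vertex above it must have been protected by step $\ell$, so these vertices form a $B$-feasible set.

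\begin{observation}\label{obs:levels}
If $B$ is an integer and $S$ is $B$-feasible, then there is a set $S'\subseteq V\setminus\{r\}$ with at most $B$ vertices on each level and $T(S')\supseteq T(S)$.
\end{observation}
\begin{proof}
Sort $S$ by depth. The $i$-th vertex has depth at least $\lceil i/B\rceil$, so we can move it up to that depth.
\end{proof}

We use two textbook facts about linear programming~\cite{Schrijver}. First, a feasible and bounded rational LP in nonnegative variables has an optimal vertex solution, which can be found in polynomial time. Second, if $M$ is a $\{0,1\}$-matrix in which the ones of each column are consecutive, then $M$ is totally unimodular, and hence all vertices of $\{z\geq0\mid Mz\geq\mathbf{1}\}$ are integral.

\section{Overview of the algorithms}\label{sec:overview}

Both main theorems will be derived from the following statement.

\begin{theorem}\label{thm:bi}
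Fix $\epsilon\in(0,1]$. Given a weighted rooted tree and an integer $B\geq1$, let $\beta$ be the minimum of $\burn(\cdot)$ over all $B$-feasible sets. One can find in polynomial time a $(1+\epsilon)B$-feasible set $S$ with $\burn(S)\leq(1+\epsilon)\beta$.
\end{theorem}

We prove it in Sections~\ref{subsec:compression} and~\ref{subsec:bi}, and apply it in Sections~\ref{subsec:ff} and~\ref{subsec:rmfc}.

\subsection{Compression}\label{subsec:compression}

We first restrict protection to logarithmically many levels. Let
\[
q=\lceil 5/\epsilon\rceil\qquad\text{and}\qquad L=q\lceil\log n\rceil .
\]
Starting at $1$, form consecutive intervals of integers $I_1,\dots,I_L$, of which the first $q$ have length $1$, the next $q$ have length $2$, the next $q$ have length $4$, and so on. They cover $[n-1]$. We give the whole budget of each interval to its first level, by setting
\[
W_j=V_{\min I_j},\qquad b_j=B\,|I_j|,\qquad W=W_1\cup\dots\cup W_L .
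\]

\begin{lemma}\label{lem:compression}\leavevmode
\begin{enumerate}[nosep,label=(\roman*)]
\item There is a set $S^*\subseteq W$ with $\burn(S^*)\leq\beta$ and $|S^*\cap W_j|\leq b_j$ for all $j\in[L]$.
\item Every $S\subseteq W$ with $|S\cap W_j|\leq(1+\frac2q)b_j$ for all $j\in[L]$ is $(1+\epsilon)B$-feasible.
\end{enumerate}
\end{lemma}

We fix such a set $S^*$ for the analysis. Let $h$ be the number of indices $j$ with $b_j<qL$, and split $W$ into
\[
\Wtop=W_1\cup\dots\cup W_h\qquad\text{and}\qquad\Wbot=W_{h+1}\cup\dots\cup W_L .
\]
Either part may be empty. Since the budgets double after every $q$ indices,
\begin{equation}\label{eq:s}
\sum_{j=1}^h\sqrt{b_j}\;\leq\; q\sqrt{qL}\,\sum_{i\geq0}2^{-i/2}\;\leq\; s,
\qquad\text{where } s=\bigl\lceil 4q\sqrt{qL}\,\bigr\rceil .
\end{equation}

\subsection{The bicriteria algorithm}\label{subsec:bi}

Suppose that we have decided to protect $A\subseteq\Wtop$. The following LP completes $A$ on the bottom levels, with slightly enlarged budgets. The variable $x(v)$ stands for protecting $v$, and $y(u)$ for letting $u$ burn.
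\begin{equation}\tag{$\LPbot(A)$}
\begin{aligned}
\min\quad \sum_{u\in V}w(u)y(u)&\\
x(P_u\cap\Wbot)+y(u)&\geq1 &&\forall u\in V\setminus T(A)\\
x(W_j)&\leq(1+\tfrac1q)\,b_j &&\forall j\in\{h+1,\dots,L\}\\
(x,y)&\in\mathbb{R}_{\geq0}^{\Wbot}\times\mathbb{R}_{\geq0}^{V}.
\end{aligned}
\end{equation}
It has at most $L$ budget constraints, and each budget is at least $qL$. This makes it easy to round.

\begin{lemma}\label{lem:round}
Given $A\subseteq\Wtop$, one can find in polynomial time a set $R\subseteq\Wbot$ such that $|R\cap W_j|\leq(1+\frac2q)b_j$ for all $j$, and $\burn(A\cup R)$ is at most the optimal value of $\LPbot(A)$.
\end{lemma}

To find a good set $A$, we use the relaxation on all of $W$, with a set $D\subseteq\Wtop$ of forbidden vertices:
\begin{equation}\tag{$\LP(D)$}
\begin{aligned}
\min\quad \sum_{u\in V}w(u)y(u)&\\
x(P_u\cap W)+y(u)&\geq1 &&\forall u\in V\\
x(W_j)&\leq b_j &&\forall j\in[L]\\
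x(D)&=0\\
(x,y)&\in[0,1]^{W}\times\mathbb{R}_{\geq0}^{V}.
\end{aligned}
\end{equation}
Both LPs are always feasible, as one can take $x=0$ and $y=\mathbf{1}$. Algorithm~\ref{alg:enum} is our enumeration. Each of its branches outputs one candidate for $A$.

\medskip
\begin{algorithm}[H]
\begin{enumerate}[rightmargin=2em]
\item Set $A=D=\emptyset$ and $N=2(q+1)s$.
\item For $t=1,\dots,N$:
\begin{enumerate}[nosep]
\item Compute an optimal solution $(x^t,y^t)$ to $\LP(D)$. The \emph{load} of a vertex $v\in W$ is now $x^1(v)+\dots+x^t(v)$.
\item For each $j\leq h$ and each $v\in W_j\setminus(A\cup D)$ with load at least $\sqrt{b_j}$, branch into two cases: add $v$ to $A$, or add $v$ to $D$.
\end{enumerate}
\item Output $A$.
\end{enumerate}
\caption{Branching on accumulated load.}
\label{alg:enum}
\end{algorithm}

\begin{lemma}\label{lem:enum}
Algorithm~\ref{alg:enum} has $n^{O(q^5)}$ branches. One of them outputs a set $A\subseteq S^*$ for which $\LPbot(A)$ has optimal value at most $(1+\frac1q)\beta$.
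\end{lemma}

\begin{proof}
On any branch, the total load on $W_j$ is at most $Nb_j$, so at most $N\sqrt{b_j}$ vertices of $W_j$ reach load $\sqrt{b_j}$. By~\eqref{eq:s}, every branch thus makes at most $Ns=O(q^4L)=O(q^5\log n)$ binary decisions. This proves the first claim.

Now follow the branch on which each decision adds $v$ to $A$ if $v\in S^*$, and to $D$ otherwise. Then $(\chi^{S^*},\chi^{V\setminus T(S^*)})$ is feasible for $\LP(D)$ in every round, so every $(x^t,y^t)$ has objective value at most $\beta$. Hence the average
\[
(\bar x,\bar y)=\frac1N\sum_{t=1}^N(x^t,y^t)
\]
is a solution to $\LP(\emptyset)$ of value at most $\beta$.

Let $j\leq h$, and let $v\in W_j$ be a vertex outside the final set $A$. Either its load never reaches $\sqrt{b_j}$, or $v$ enters $D$ in the round in which it does, and the load stops growing. Since a round adds at most $1$, the final load of $v$ is at most $\sqrt{b_j}+1\leq2\sqrt{b_j}$. For $u\in V\setminus T(A)$, the path $P_u$ avoids $A$ and meets each $W_j$ at most once. Therefore
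\[
\bar x(P_u\cap\Wtop)\leq\frac1N\sum_{j=1}^h2\sqrt{b_j}\leq\frac{2s}{N}=\frac1{q+1},
\]
and so $\bar x(P_u\cap\Wbot)+\bar y(u)\geq\frac{q}{q+1}$. Restricting $\bar x$ to $\Wbot$ and multiplying both vectors by $1+\frac1q$ gives a solution to $\LPbot(A)$ of value at most $(1+\frac1q)\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
Run Algorithm~\ref{alg:enum}. For each output $A$ with $|A\cap W_j|\leq b_j$ for all $j$, compute $R$ by Lemma~\ref{lem:round}. Return the set $A\cup R$ of least burned weight. As $A$ and $R$ use different levels, this set is $(1+\epsilon)B$-feasible by Lemma~\ref{lem:compression}(ii). The set $A\subseteq S^*$ of Lemma~\ref{lem:enum} is among those considered, so the burned weight is at most $(1+\frac1q)\beta\leq(1+\epsilon)\beta$. In total we solve $n^{O(1/\epsilon^5)}$ linear programs of polynomial size.
\end{proof}

\subsection{PTAS for the Firefighter problem}\label{subsec:ff}

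Let $\nu$ be the maximum of $\val(\cdot)$ over all $1$-feasible sets. Theorem~\ref{thm:bi} bounds the error in terms of the burned weight, which may be far larger than $\nu$. We therefore first reduce the weights.

\begin{lemma}\label{lem:prune}
For any integer $k\geq1$, one can find in polynomial time integer weights $0\leq w'\leq w$ such that $w'(V)\leq k\nu$, and the optimal Firefighter value $\nu'$ for $w'$ satisfies $\nu'\geq(1-\frac1k)\nu$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
Let $k=\lceil3/\epsilon\rceil$ and compute $w'$ by Lemma~\ref{lem:prune}. Apply Theorem~\ref{thm:bi} with weights $w'$, budget $B=1$ and accuracy $1/k^2$. Here $\beta=w'(V)-\nu'\leq k\nu$. The resulting set $S$ is in particular $(1+\frac1k)$-feasible, and
\[
\val(S)\;\geq\; w'(T(S))\;\geq\; w'(V)-\Bigl(1+\frac1{k^2}\Bigr)\beta\;=\;\nu'-\frac{\beta}{k^2}\;\geq\;\Bigl(1-\frac2k\Bigr)\nu .
\]

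It remains to restore the budget. Discard the vertices of $S$ that lie below other vertices of $S$, so that $\val(S)=\sum_{v\in S}w(T_v)$. Number the remaining vertices in order of depth, split them into $k+1$ classes by their numbers modulo $k+1$, and delete the class of least value. The value left is at least $(1-\frac1{k+1})(1-\frac2k)\nu\geq(1-\epsilon)\nu$.

For each $\ell$, the set $S\cap V_{\leq\ell}$ consisted of the first $m$ vertices, for some $m\leq\frac{k+1}{k}\ell$. The number of these that remain is at most
\[
m-\Bigl\lfloor\frac{m}{k+1}\Bigr\rfloor=\Bigl\lceil\frac{km}{k+1}\Bigr\rceil\leq\ell .
\]
So the remaining set is $1$-feasible.
\end{proof}

\subsection{$2$-approximation for RMFC}\label{subsec:rmfc}

\begin{proof}[Proof of Theorem~\ref{thm:rmfc}]
Give weight $1$ to the leaves and weight $0$ to all other vertices, including the root. Apply Theorem~\ref{thm:bi} for $B=1,2,\dots$ until it returns a set $S$ with $\burn(S)=0$. This happens at the latest for $B=B_{\OPT}\leq n$, where $\beta=0$. The set $S$ saves all leaves and is $\lceil(1+\epsilon)B_{\OPT}\rceil$-feasible. Taking $\epsilon=1$ gives the factor $2$.
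\end{proof}

\section{Details on compression}\label{sec:compression}

\begin{proof}[Proof of Lemma~\ref{lem:compression}]
(i) By Observation~\ref{obs:levels}, some set with at most $B$ vertices per level has burned weight at most $\beta$. For each $j$, move its at most $B|I_j|=b_j$ vertices with depth in $I_j$ up to depth $\min I_j$. Every vertex that was saved remains saved.

(ii) An interval $I_j$ of length $2^i$ is preceded by at least $q(2^i-1)$ positive integers, so $\max I_j\leq(1+\frac1q)\min I_j$. For $\ell\in I_j$ we get
\[
|S\cap V_{\leq\ell}|\leq\Bigl(1+\frac2q\Bigr)(b_1+\dots+b_j)=\Bigl(1+\frac2q\Bigr)B\max I_j\leq\Bigl(1+\frac2q\Bigr)\Bigl(1+\frac1q\Bigr)B\ell ,
\]
and $(1+\frac2q)(1+\frac1q)\leq1+\frac5q\leq1+\epsilon$.
\end{proof}

\section{Missing details for the bicriteria algorithm}\label{sec:rounding}

We show that a vertex solution is integral on all but $L$ of the subtrees rooted at the first bottom level. The exceptional subtrees can be saved by protecting their roots.

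\begin{proof}[Proof of Lemma~\ref{lem:round}]
If $\Wbot=\emptyset$, then $R=\emptyset$ works. Otherwise let $z=(x,y)$ be an optimal vertex solution to $\LPbot(A)$.

For $p\in W_{h+1}$, call the variables indexed by vertices of $T_p$ the \emph{block} of $p$. The covering constraints for $u\in T_p\setminus T(A)$ involve only this block, and no other covering constraint involves it. Together with nonnegativity, they define a polyhedron $Q_p$ in the variables of the block. If we list these constraints in depth-first preorder of $u$, then the ones in each column are consecutive. Hence all vertices of $Q_p$ are integral.

Let $F$ be the set of all $p\in W_{h+1}$ on whose block $z$ is not integral. We claim that $|F|\leq L$. For $p\in F$, the restriction of $z$ to the block is not a vertex of $Q_p$. So there is a vector $d_p\neq0$, supported on the block, such that the restrictions of $z+d_p$ and $z-d_p$ both lie in $Q_p$. There are at most $L$ budget constraints. Thus, if $|F|>L$, some nontrivial combination $d=\sum_{p\in F}\mu_pd_p$ contributes zero to each of them, and we may scale it so that all $|\mu_p|\leq1$. Since the blocks are disjoint, $d\neq0$ and both $z+d$ and $z-d$ are feasible. This is impossible, as $z$ is a vertex.

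Now let
\[
R=F\cup\{v\in\Wbot\mid x(v)\geq1\}.
\]
For $j>h$ we have $L\leq b_j/q$, and so $|R\cap W_j|\leq L+x(W_j)\leq(1+\frac2q)b_j$. Finally, let $u\in V\setminus T(A\cup R)$. As $P_u$ avoids $R$, the values of $x$ on $P_u\cap\Wbot$ are integral and less than $1$, hence zero. The covering constraint of $u$ then gives $y(u)\geq1$. Therefore $\burn(A\cup R)\leq\sum_{u\in V}w(u)y(u)$.
\end{proof}

\section{Missing details for the Firefighter PTAS}\label{sec:pruning}

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
Process the levels $V_1,V_2,\dots$ in order. On each level, consider the vertices $v$ that do not lie below a previously picked vertex. Pick the $k$ of them with largest $w(T_v)$, or all of them if there are fewer, and give them distinct colors from $[k]$. The subtrees of the picked vertices are pairwise disjoint. Let $K$ be their union, and let $w'$ equal $w$ on $K$ and $0$ elsewhere. Each color class has at most one vertex per level, and so has value at most $\nu$. Hence $w'(V)\leq k\nu$.

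By Observation~\ref{obs:levels}, there is an optimal solution $O$ for $w$ with at most one vertex per level. A vertex $v\in O\setminus K$ was considered but not picked. So its level contains, for each color $i$, a picked vertex $v_i$ of that color with $w(T_{v_i})\geq w(T_v)$. Put $C_i=\{v_i\mid v\in O\setminus K\}$. Then $\val(C_i)\geq\val(O\setminus K)$.

The sets $T(C_1),\dots,T(C_k)$ are disjoint, and $w(T(O\cap K))\leq\nu$. Hence, for some $i$, the intersection $T(C_i)\cap T(O\cap K)$ has weight at most $\nu/k$. The set $(O\cap K)\cup C_i$ has at most one vertex per level and saves only vertices of $K$. Consequently,
\[
\nu'\;\geq\;\val(O\cap K)+\val(C_i)-\frac{\nu}{k}\;\geq\;\val(O\cap K)+\val(O\setminus K)-\frac{\nu}{k}\;\geq\;\Bigl(1-\frac1k\Bigr)\nu .\qedhere
\]
\end{proof}

\appendix

\section{A basic transformation for general budgets}\label{apx:budgets}

Theorem~\ref{thm:ff} extends to the version, also treated in~\cite{ABZ}, in which $B_\ell\in\mathbb{Z}_{>0}$ vertices may be protected in step $\ell$. We recall the reduction given there. The feasible sets are now those with $|S\cap V_{\leq\ell}|\leq B_1+\dots+B_\ell$ for all $\ell$, and we may assume $B_\ell\leq n$.

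Replace each edge entering level $\ell$ by a path of $B_\ell$ edges whose inner vertices have weight $0$. The new tree has $O(n^2)$ vertices, and the old level $\ell$ lies at depth $B_1+\dots+B_\ell$. So a set of old vertices is feasible for the given budgets if and only if it is $1$-feasible in the new tree. Moreover, moving a protected new vertex down to the next old vertex preserves both $1$-feasibility and the saved weight. The two instances are therefore equivalent.

\end{document}
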